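\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rigidity of DPP with arbitrary weights]{Rigidity of determinantal point processes on planar domains with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the determinantal point processes of all weighted Bergman spaces on a domain $U\subset\C$ are number rigid if and only if $\C\setminus U$ is countable. In particular, every weighted Fock space gives a number rigid process, with no regularity or growth condition on the weight. This settles the planar case of a question of Bufetov, Fan and Qiu. We also establish the dichotomy for radial measures proposed by Ghosh and Krishnapur, and the rigidity of all integrable projection kernels on the line. The rigidity proofs average radial cut-off functions over many scales, using a variance bound at each scale which does not depend on the measure.
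\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to decide when holomorphy alone, without any estimate of the kernel, forces a determinantal point process in the plane to be {\it number rigid}.

\subsection{Determinantal point processes}
Let $U\subset\C$ be a domain with a $\sigma$-finite Borel measure $\mu$. We write $\Conf(U)$ for the space of locally finite configurations on $U$ and $\#B$ for the number of points in $B$. Let $H$ be a closed subspace of $L^2(U,\mu)$ with orthogonal projection $P$. We call $H$ locally of trace class if $\tr(\chi_BP\chi_B)<\infty$ for every compact $B\subset U$. In this case $P$ has an integral kernel $K$, and there is a unique probability measure $\PP_H$ on $\Conf(U)$ such that
\begin{equation}\label{def-dpp}
\E\prod_{x\in X}g(x)=\det\big(I+P(g-1)P\big)
\end{equation}
for all bounded Borel $g$ with $g-1$ compactly supported. This is the determinantal point process of $H$; see \cite{ST,S}.

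A point process on $U$ is number rigid if, for every relatively compact Borel set $B\subset U$, the variable $\#B$ agrees almost surely with a Borel function of the configuration in $U\setminus B$. Ghosh \cite{G} proved this property for the sine process, and Ghosh and Peres \cite{GP} for the Ginibre process. Bufetov \cite{B} proved it for integrable kernels on $\mathbb R$ under growth conditions, which Bufetov and Shirai \cite{BSh} verified for de Branges spaces.

Let $m$ be the Lebesgue measure on $\C$. A {\it weight} on $U$ is a Borel function $\omega:U\to(0,\infty)$ which is essentially bounded away from zero on compact sets. The weighted Bergman space
\[
A^2(U,\omega)=\Hol(U)\cap L^2(U,\omega\,dm)
\]
is closed and locally of trace class. We denote its process by $\PP_{U,\omega}$, and we always assume $A^2(U,\omega)\neq\{0\}$. Holroyd and Soo \cite{HS} found that $\PP_{U,1}$ is not number rigid when $U$ is the disc. Say that $U$ is a {\it Liouville domain} if all bounded holomorphic functions on $U$ are constant. Bufetov, Fan and Qiu \cite{BFQ} proved that on any other domain $\PP_{U,\omega}$ is deletion tolerant, hence not number rigid, whatever the weight. Their theorem holds in $\C^d$, and they asked for the converse \cite[\S1.3]{BFQ}: {\it is $\PP_{U,\omega}$ number rigid whenever $U$ is a Liouville domain?}

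To our knowledge this was open even for $U=\C$. Bufetov and Qiu \cite{BQ} proved rigidity for $\omega=e^{-2\psi}$ with $\Delta\psi$ between two positive constants, by means of pointwise estimates of the kernel. Ghosh and Krishnapur \cite[\S2.3]{GK} studied the closure of the polynomials in $L^2(\mu)$ for radial $\mu$, and proved rigidity under regularity conditions on the moments of $\mu$. They posed the problem of showing that {\it rigidity is decided solely by whether the support of $\mu$ is compact}.

We use radial cut-offs, as in the work of Qiu and Wang \cite{QW} on sub-Bergman kernels in the disc. There a Bloch condition keeps the variance contributed by each hyperbolic scale bounded, and a radial cut-off spread over many scales then has small variance. We show that around a point of the Riemann sphere no analogue of the Bloch condition has to be imposed: the bound at each scale follows from counting dimensions.

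\subsection{Statements of main results}
Our first result answers the question of \cite{BFQ} for every planar domain. Finite and empty sets count as countable.

\begin{theorem}\label{thm-bergman}
Let $U\subset\C$ be a domain.
\begin{enumerate}[\rm(i)]
\item If $\C\setminus U$ is countable, then $\PP_{U,\omega}$ is number rigid for every weight $\omega$.
\item If $U$ is a Liouville domain and $\C\setminus U$ is uncountable, then there are weights $\omega$ and $\omega'$, with infinite dimensional Bergman spaces, such that $\PP_{U,\omega}$ is number rigid and $\PP_{U,\omega'}$ is not.
\end{enumerate}
\end{theorem}

On the remaining domains no weight gives rigidity, by \cite{BFQ}. Part (ii) applies to the complement of a Cantor set of zero logarithmic capacity. So the dividing line is given by cardinality, and not by analytic or logarithmic capacity. We do not treat domains in $\C^d$ with $d\ge2$.

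On the whole plane, much less than holomorphy is needed. For a closed subspace $H\subset L^2(\C,\mu)$ and $a\in\C$, define the {\it defect} of $H$ at $a$ by
\[
d_a(H)=\dim\Big(H\ominus\big\{(z-a)f \bigm| f\in H,\ (z-a)f\in H\big\}\Big).
\]

\begin{theorem}\label{thm-defect}
Let $\mu$ be a $\sigma$-finite Borel measure on $\C$ and let $H\subset L^2(\C,\mu)$ be locally of trace class. If $d_a(H)<\infty$ for some $a\in\C$, then $\PP_H$ is number rigid.
\end{theorem}

This solves the problem of Ghosh and Krishnapur. The ``only if'' part of the next statement is contained in their work.

\begin{corollary}\label{cor-radial}
Let $\mu$ be a radial probability measure on $\C$ with finite moments $s_j=\int|z|^{2j}d\mu$. Let $R\le\infty$ be the supremum of $|z|$ on its support, and assume $\mu(|z|=R)=0$ if $R<\infty$. The determinantal point process on $\{|z|<R\}$ with kernel $\sum_{j\ge0}z^j\bar w^j/s_j$ with respect to $\mu$ is number rigid if and only if $R=\infty$.
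\end{corollary}

The growth conditions on integrable kernels can also be dropped.

\begin{corollary}\label{cor-integrable}
Let $\mu$ be supported on a proper closed subset of $\C$, such as $\mathbb R$ or $\mathbb Z$. Let $H\subset L^2(\C,\mu)$ be locally of trace class, and suppose that for some Borel functions $A_j,B_j$ its kernel satisfies
\[
(z-w)K(z,w)=\sum_{j=1}^nA_j(z)B_j(w)\qquad\text{$\mu\otimes\mu$-almost everywhere.}
\]
Then $\PP_H$ is number rigid.
\end{corollary}

The estimate behind these results has a sharp form for finitely many particles. Let $\Pol_N$ be the space of polynomials of degree at most $N$, and let
\[
\kappa(z,w)=\frac{|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}}
\]
be the chordal distance. We put $S_\phi(X)=\sum_{x\in X}\phi(x)$.

\begin{proposition}\label{prop-sharp}
Let $\mu$ be any measure on $\C$ for which $H=\Pol_{N-1}$ is an $N$-dimensional subspace of $L^2(\mu)$. Then
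\[
\iint\kappa(z,w)^2|K(z,w)|^2\,d\mu(z)d\mu(w)\le\frac N{N+1},
\]
with equality for the spherical ensemble $d\mu=(1+|z|^2)^{-N-1}dm$. If $\phi$ is real and $L$-Lipschitz for $\kappa$, then $\Var S_\phi\le L^2/2$ and $\E\exp(S_\phi-\E S_\phi)\le\exp(L^2/4)$.
\end{proposition}

For measures on the line, variance bounds for Lipschitz statistics follow from the Christoffel--Darboux formula; see Pastur \cite{P} and Breuer and Duits \cite{BD}, who use the same Lipschitz norm. That formula is not available in the plane. There, sub-Gaussian bounds for subharmonic potentials are due to Berman \cite{Be}; for the spherical ensemble see also \cite[Lemma 3.1]{CGX}.

\section{Rigidity of DPP with arbitrary weights}
In this section we prove Theorem \ref{thm-defect}, its corollaries, and Theorem \ref{thm-bergman}(i). We use the standard criterion from \cite{G,GP}.

\begin{proposition}[Ghosh and Peres]\label{prop-GP}
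A point process on $U$ is number rigid provided that, for each compact $B\subset U$, there are bounded compactly supported Borel functions $\phi$, equal to $1$ on $B$, with $\Var S_\phi$ arbitrarily small.
\end{proposition}

Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. For bounded $\phi$ we have
\begin{equation}\label{commutator}
\|[\phi,P]\|_2^2=\iint|\phi(z)-\phi(w)|^2|K(z,w)|^2\,d\mu(z)d\mu(w),
\end{equation}
and this equals $2\Var S_\phi$ when $\phi$ has compact support. The following lemma is the main estimate. Its proof is given in Section \ref{sec-key}.

\begin{lemma}\label{lem-key}
If $H\subset L^2(\C,\mu)$ is locally of trace class, then for all $a\in\C$ and $R>0$,
\[
\iint\kappa\Big(\frac{z-a}R,\frac{w-a}R\Big)^2|K(z,w)|^2\,d\mu(z)d\mu(w)\le d_a(H).
\]
\end{lemma}

Define radial cut-off functions by
\[
\Phi(z)=\min\Big\{1,\max\Big\{0,\frac3{1+|z|^2}-1\Big\}\Big\},\qquad \Phi_{a,R}(z)=\Phi\Big(\frac{z-a}R\Big).
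\]
Then $\Phi=1$ for $|z|\le1/2$ and $\Phi=0$ for $|z|\ge2$. Since $(|z|+|w|)^2\le(1+|z|^2)(1+|w|^2)$, we have $|\Phi(z)-\Phi(w)|\le3\kappa(z,w)$. Lemma \ref{lem-key} therefore gives
\begin{equation}\label{one-scale}
\|[\Phi_{a,R},P]\|_2^2\le9\,d_a(H)\qquad\text{for all }R>0.
\end{equation}

The cut-off in \cite{QW} is a uniform average over scales. For an arbitrary measure we let the choice of scales depend on the kernel. Averages over widely separated scales also occur in \cite{G}.

\begin{lemma}\label{lem-average}
Let $H\subset L^2(U,\mu)$ be locally of trace class. Suppose that Borel functions $\phi_j:U\to[0,1]$ tend to $1$ pointwise and that $\|[\phi_j,P]\|_2\le C$ for all $j$. Then for every $\epsilon>0$, some arithmetic mean $\phi$ of finitely many $\phi_j$ satisfies $\|[\phi,P]\|_2<\epsilon$.
\end{lemma}

\begin{proof}
The functions $F_j(z,w)=(\phi_j(z)-\phi_j(w))K(z,w)$ are bounded in $L^2(\mu\otimes\mu)$ and tend to zero pointwise. Hence they tend to zero weakly. After passing to a subsequence, $|\langle F_i,F_j\rangle|\le2^{-j}$ for $i<j$. Then $\|n^{-1}(F_1+\dots+F_n)\|^2\le C^2/n+2/n^2$, and \eqref{commutator} finishes the proof.
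\end{proof}

\subsection{Rigid kernels via finite defect}

\begin{proof}[Proof of Theorem \ref{thm-defect}]
Given a compact set $B$, take radii $R_j\to\infty$ such that $B\subset\{|z-a|\le R_j/2\}$ for all $j$. By \eqref{one-scale}, Lemma \ref{lem-average} applies to $\phi_j=\Phi_{a,R_j}$. Every mean of finitely many $\phi_j$ has compact support and equals $1$ on $B$. Now apply Proposition \ref{prop-GP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-radial}]
Suppose $R=\infty$. For every $r>0$ we have $s_j\ge r^{2j}\mu(|z|\ge r)$ and $\mu(|z|\ge r)>0$, so the series for the kernel converges locally uniformly. Thus the closure $H$ of the polynomials is locally of trace class. Multiplying polynomials by $z$ gives all $z^j$ with $j\ge1$, so $d_0(H)\le1$ and Theorem \ref{thm-defect} applies.

Suppose $R<\infty$. The ratios $r_j=s_{j+1}/s_j$ are at most $R^2$, and they increase by the Cauchy--Schwarz inequality. Hence $\sum_j(r_{j+1}/r_j-1)<\infty$. By \cite[\S2.3]{GK}, convergence of this series implies that the process is not number rigid.
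\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-integrable}]
Take $a$ outside the support of $\mu$, so that $r(z)=1/(z-a)$ is essentially bounded. We may assume that the $A_j$ are linearly independent modulo null functions. The operator $[r,P]$ has kernel
\[
(r(z)-r(w))K(z,w)=-\sum_{j=1}^nr(z)A_j(z)\,r(w)B_j(w).
\]
For almost every $z$ this is square integrable in $w$, so $rB_j\in L^2(\mu)$ for all $j$. Hence $[r,P]$ has rank at most $n$. If $f\in H$ and $[r,P]f=0$, then $rf\in H$ and $f=(z-a)rf$. Therefore $d_a(H)\le n$.
\end{proof}

\subsection{Rigid kernels via rational approximation}

\begin{proof}[Proof of Theorem \ref{thm-bergman}(i)]
Let $\mu=\omega\,dm$ and $H=A^2(U,\omega)$. We first show that
\begin{equation}\label{bergman-scale}
\|[\Phi_{a,R},P]\|_2\le3\qquad\text{for all }a\in\C,\ R>0.
\end{equation}
By the Weierstrass theorem there is $g\in\Hol(U)$ whose zeros, with multiplicities, are the common zeros of $H$. Then $H\subset g\Hol(U)$. Near each point of $U$ some $f\in H$ is comparable to $g$ in modulus, so $|g|^2\omega$ is locally integrable.

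The rational functions without poles in $U$ form an increasing union of spaces $V_l=q_l^{-1}\Pol_{N_l}$, where the $q_l$ are polynomials without zeros in $U$. By Runge's theorem this union is dense in $\Hol(U)$. Let $(Q_n)$ be an increasing sequence of compact subsets of $U$ whose interiors cover $U$. Let $P_{n,l}$ be the projection onto $\chi_{Q_n}gV_l$. This space is finite dimensional and has defect at most $1$ at every $a$. So \eqref{one-scale}, with $\mu$ extended by zero to $\C$, gives \eqref{bergman-scale} for $P_{n,l}$. The projection $P_{n,l}+\chi_{U\setminus Q_n}$ has the same commutator with $\Phi_{a,R}$. As $l\to\infty$, it converges strongly to the projection onto
\[
H_n=\overline{\chi_{Q_n}g\Hol(U)}\oplus L^2(U\setminus Q_n,\mu).
\]
The spaces $H_n$ decrease and contain $H$. Since $\omega$ is bounded below on $Q_n$, every element of $H_n$ is holomorphic in the interior of $Q_n$. Thus $\bigcap_nH_n=H$, and the projections onto $H_n$ converge strongly to $P$. The Hilbert--Schmidt norm is lower semicontinuous under strong convergence, and \eqref{bergman-scale} follows.

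Fix a compact set $B\subset U$ and $\epsilon>0$. List the complement of $U$ in the Riemann sphere as $a_0=\infty,a_1,a_2,\dots$. Apply Lemma \ref{lem-average} to $\Phi_{0,R}$ with $R\to\infty$ and, for each $k\ge1$, to $1-\Phi_{a_k,R}$ with $R\to0$. We obtain functions $u_k$ with values in $[0,1]$ such that
\[
u_k=1\text{ on }B,\qquad u_k=0\text{ near }a_k,\qquad\|[u_k,P]\|_2<2^{-k-1}\epsilon.
\]
The set $\{a_k\}$ is compact in the sphere, so some finite product $\phi=u_0u_1\cdots u_n$ has compact support in $U$. It equals $1$ on $B$, and $\|[\phi,P]\|_2\le\sum_k\|[u_k,P]\|_2<\epsilon$. Proposition \ref{prop-GP} completes the proof.
\end{proof}

\section{DPP on Liouville domains with uncountable complement}
In this section we prove Theorem \ref{thm-bergman}(ii). Throughout, $U$ is a Liouville domain and $E=\C\setminus U$. By the Riemann mapping theorem, $E$ contains no continuum with more than one point. In particular $U$ is dense in $\C$. For a function $\nu\ge0$ we write $\|f\|_\nu^2=\int_U|f|^2\nu\,dm$, and $\|\cdot\|$ is the norm of $L^2(U,dm)$.

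The next lemma shows that a very small addition to a weight can force all holomorphic functions to be nearly rational.

\begin{lemma}\label{lem-remove}
Let $q$ be a polynomial without zeros in $U$, let $N\ge0$, and put $V=q^{-1}\Pol_N$ and $h=(1+|z|)^N/|q|$. For every compact $Q\subset U$ and $\epsilon>0$ there is a bounded Borel function $\nu\ge0$, compactly supported in $U$, such that $\inf_Q\nu>0$, $\|h\|_\nu^2\le\epsilon$, and
\[
\min_{g\in V}\max_Q|f-g|\le\|f\|_\nu\qquad\text{for all }f\in\Hol(U).
\]
\end{lemma}

\begin{proof}
Fix distinct points $z_0,\dots,z_N\in U$, and let $Jf\in V$ interpolate $f$ at these points. If $|f|\le Ch$ on $U$, then
\[
q\,(f-Jf)\Big/\prod_{j=1}^N(z-z_j)
\]
is a bounded holomorphic function on $U$ vanishing at $z_0$. Hence $f=Jf$ in this case.

Let $\nu_0$ be a positive multiple of the indicator of a compact neighbourhood of $Q\cup\{z_0,\dots,z_N\}$ in $U$, with $\|h\|_{\nu_0}^2\le\epsilon/2$. The functions $f-Jf$ with $\|f\|_{\nu_0}\le1$ are equicontinuous on $Q$. So there are $w_1,\dots,w_k\in Q$ such that, with $\ell_i(f)=(f-Jf)(w_i)$,
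\begin{equation}\label{net}
\max_Q|f-Jf|\le\max_i|\ell_i(f)|+\tfrac12\|f\|_{\nu_0},\qquad f\in\Hol(U).
\end{equation}

Put $\delta=\min\{1/4,\epsilon/(4k)\}$ and fix $i$. There is a compact $Q'\subset U$ such that $|\ell_i(f)|\le\delta\max_{Q'}|f|/h$ for all $f\in\Hol(U)$. Indeed, otherwise Montel's theorem along an exhaustion of $U$ would give $f$ with $|f|\le h/\delta$ and $\ell_i(f)=1$, contrary to the first paragraph. By the Hahn--Banach theorem, $\ell_i(f)=\int(f/h)\,d\lambda$ for a complex measure $\lambda$ on $Q'$ of total variation at most $\delta$. Therefore
\[
|\ell_i(f)|^2\le\delta\int|f|^2h^{-2}\,d|\lambda|.
\]
Let $\nu_i$ be the convolution of $h^{-2}|\lambda|$ with the uniform probability density on a small disc centred at $0$. Since $|f|^2$ is subharmonic, $|\ell_i(f)|\le\frac12\|f\|_{\nu_i}$. If the disc is small enough, then $\|h\|_{\nu_i}^2\le2\delta$. By \eqref{net}, the function $\nu=\nu_0+\dots+\nu_k$ has the required properties.
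\end{proof}

\subsection{A rigid kernel via removal of singularities}

\begin{proof}[Proof of Theorem \ref{thm-bergman}(ii), the rigid weight]
Let $(Q_n)$ be a compact exhaustion of $U$. Let $\nu_n$ be given by Lemma \ref{lem-remove} for $V=\Pol_n$, $Q=Q_n$ and $\epsilon=2^{-n}$. Then $\omega=\sum_n\nu_n$ is integrable, it is a weight up to a null set, and $H=A^2(U,\omega)$ contains all polynomials.

If $f\in H$, then $\|f\|_{\nu_n}\to0$, so $f$ is a locally uniform limit of polynomials on $U$. Compact subsets of $E$ are totally disconnected, so each point of $E$ has a bounded open neighbourhood $W$ with $\partial W\subset U$. By the maximum principle, $f$ extends to an entire function and $\sup_W|f|\le C_W\|f\|_\omega$. Hence $H$ is locally of trace class as a subspace of $L^2(\C,\chi_U\omega\,dm)$. If $a\in U$ and $f(a)=0$, then $f/(z-a)\in H$. Thus $d_a(H)\le1$, and Theorem \ref{thm-defect} applies.
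\end{proof}

\subsection{A non-rigid kernel via a process on a tree}
We first describe a model process, and then approximate it by a Bergman process in the total variation distance $d_{TV}(\PP,\PP')=\sup_A|\PP(A)-\PP'(A)|$. In the model, a change at one site is hidden by shifting particles along a random path. A related idea was used for perturbed lattices by Peres and Sly \cite{PS}.

Put $p_0=1/2$, $p_n=100^{-n}$ for $n\ge1$, and $k_n=p_{n+1}^{-3}$. Consider the tree with root $o$ in which every vertex $v$ of generation $|v|=n$ has $k_n$ children. Attach a closed disc $B\subset U$ to the root, and two closed discs $D_v^\pm\subset U$ of equal radii to each $v\ne o$. Assume that all these discs are disjoint and form a locally finite family in $U$. Let $\alpha_o$ and $\mathbf 1_v^\pm$ be the indicators of $B$ and $D_v^\pm$, normalized in $L^2(U,dm)$. Given unimodular numbers $\theta_v$, set
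\[
\alpha_v=\frac{\mathbf 1_v^+-\mathbf 1_v^-}{\sqrt2},\qquad\beta_v=\theta_v\frac{\mathbf 1_v^++\mathbf 1_v^-}{\sqrt2}\qquad(v\neq o),
\]
and
\[
e_v=\sqrt{p_n}\,\alpha_v+\sqrt{\frac{1-p_n}{k_n}}\sum_{c\text{ child of }v}\beta_c\qquad(|v|=n\ge0).
\]
The vectors $e_v$ are orthonormal, and their closed span is locally of trace class. Let $\PP_*$ be its determinantal process.

\begin{lemma}\label{lem-tree}
A point process $\PP$ on $U$ with $d_{TV}(\PP,\PP_*)\le1/4$ is not number rigid.
\end{lemma}

\begin{proof}
Under $\PP_*$, put $N_o=\#B$ and $N_v=\#(D_v^+\cup D_v^-)$. Let $g$ equal $t_v$ on the discs attached to $v$, where all but finitely many $t_v$ are $1$, and let $g=1$ elsewhere. The matrix $\langle ge_v,e_u\rangle$ is diagonal, so \eqref{def-dpp} gives
\[
\E\prod_vt_v^{N_v}=\prod_v\Big(p_{|v|}t_v+\frac{1-p_{|v|}}{k_{|v|}}\sum_{c\text{ child of }v}t_c\Big).
\]
Thus the counts may be generated as follows. Each vertex $v$ owns one particle. Independently of the others, this particle stays at $v$ with probability $p_{|v|}$, and otherwise moves to a uniformly chosen child of $v$. Let $\xi_v=1$ if it stays and $\xi_v=0$ otherwise. In particular $N_o=\xi_o$.

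The positions of the points carry no further information. Indeed, the kernel is constant on each product of two discs. So each disc contains at most one point, and given the occupied discs the points are independent and uniform in them. For $v\ne o$, consider the unitary operator which exchanges $D_v^+$ and $D_v^-$ by translation and changes the sign on the discs of all strict descendants of $v$. It maps each $e_u$ to $\pm e_u$, so $\PP_*$ is invariant under this exchange. Hence, given all the counts, the vertices $v\ne o$ with $N_v=1$ choose their occupied discs by independent fair coins.

Fix a depth $L$. For $|v|=n\le L$ and $\xi\in\{0,1\}$, let $\Lambda_n^\xi$ be the law, given $\xi_v=\xi$, of the counts at the strict descendants of $v$ up to generation $L$. Put $\Delta_n=d_{TV}(\Lambda_n^0,\Lambda_n^1)$, so that $\Delta_L=0$. Let $n<L$ and $p=p_{n+1}$. For each child $c$ of $v$, record $N_c$ together with the counts below $c$. Under $\Lambda_n^1$ these $k_n$ records are independent, with law
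\[
p\,\delta_1\otimes\Lambda_{n+1}^1+(1-p)\,\delta_0\otimes\Lambda_{n+1}^0.
\]
Under $\Lambda_n^0$, one uniformly chosen record has instead the law
\[
p\,\delta_2\otimes\Lambda_{n+1}^1+(1-p)\,\delta_1\otimes\Lambda_{n+1}^0.
\]
Replacing this last law by $\delta_1\otimes\Lambda_{n+1}^1$ changes $\Lambda_n^0$ by at most $p+\Delta_{n+1}$ in total variation. The resulting measure has density $Y/(k_np)$ with respect to $\Lambda_n^1$, where $Y$ is the number of children with $N_c=1$. Under $\Lambda_n^1$ the variable $Y$ is binomial with parameters $k_n,p$, so $\E|Y/(k_np)-1|\le(k_np)^{-1/2}=p$. We conclude that
\[
\Delta_n\le\Delta_{n+1}+2p_{n+1},\qquad\text{whence}\qquad\Delta_0\le2/99.
\]

Let $L\to\infty$. The laws of the configuration outside $B$ given $\#B=0$ and given $\#B=1$ are then at distance at most $2/99$. Both events have probability $1/2$. So every Borel function of the configuration outside $B$ differs from $\#B$ with $\PP_*$-probability at least $\frac12(1-\frac2{99})>\frac14$, and therefore with positive $\PP$-probability.
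\end{proof}

\begin{lemma}\label{lem-stable}
Let $(e_j)$ be orthonormal in $L^2(U,dm)$, and let $\sum_j\|e_j'-e_j\|^2\le\epsilon^2<1$. If the closed spans $H$ of $(e_j)$ and $H'$ of $(e_j')$ are locally of trace class, then $d_{TV}(\PP_H,\PP_{H'})\le\epsilon$.
\end{lemma}

\begin{proof}
The $e_j'$ are linearly independent because $\epsilon<1$. Let $P_n$ and $P_n'$ be the projections onto the spans of the first $n$ vectors of the two families. Their processes have densities $|\Psi|^2$ and $|\Psi'|^2$ on $U^n$, where $\Psi,\Psi'$ are normalized Slater determinants. We have
\[
|\langle\Psi,\Psi'\rangle|^2=\det\big[\langle P_n'e_i,e_j\rangle\big]_{i,j\le n}\ge1-\sum_{j\le n}\|(I-P_n')e_j\|^2\ge1-\epsilon^2.
\]
By the Cauchy--Schwarz inequality,
\[
\frac12\int\big||\Psi|^2-|\Psi'|^2\big|\le\big(1-\langle|\Psi|,|\Psi'|\rangle^2\big)^{1/2}\le\epsilon.
\]
The projections $P_n,P_n'$ increase to those onto $H,H'$, so they converge locally in trace norm and the processes converge weakly. The distance $d_{TV}$ is lower semicontinuous under weak convergence.
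\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bergman}(ii), the non-rigid weight]
The closed uncountable set $E$ contains a non-empty perfect set $\Gamma$. Put $\epsilon_n=2^{-n-8}$.

\smallskip
{\it Step 1: the construction.} At stage $n$ we choose the discs and the numbers $\theta_v$ of generation $n$. We also choose a function $\sigma_n\ge0$ supported on the union $D_n$ of these discs, a function $\nu_n\ge0$, and rational functions $f_v$ for $|v|=n$. The function $f_o$ is constant, and for $v\ne o$ the function $f_v$ is a non-zero multiple of $1/(z-a_v)$, where the points $a_v\in\Gamma$ are distinct. Writing $\sigma_{\le n}=\sigma_0+\dots+\sigma_n$, we require
\begin{gather}
\sum_{|v|<n}\big\|\sqrt{\sigma_n}f_v-\chi_{D_n}e_v\big\|^2\le\epsilon_n,\label{old}\\
\sum_{|v|=n}\Big(\big\|\sqrt{\sigma_{\le n}}f_v-\sqrt{p_n}\,\alpha_v\big\|^2+\sum_{l<n}\|f_v\|_{\nu_l}^2\Big)\le p_n\epsilon_n,\label{new}\\
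\sum_{|v|\le n}\|f_v\|_{\nu_n}^2\le\epsilon_n.\label{background}
\end{gather}

For $n=0$, take any closed disc $B=D_0\subset U$, and put $\sigma_0=\chi_B/m(B)$ and $f_o=\sqrt{p_0}$. Then \eqref{old} and \eqref{new} hold trivially.

Let $n\ge1$, and denote by $c^-$ the parent of a vertex $c$ of generation $n$. Choose new distinct points $a_c\in\Gamma$, and define $\tau_c>0$ and $\theta_c$ by
\begin{equation}\label{mass}
\sqrt{\tau_c}\,f_{c^-}(a_c)=\theta_c\sqrt{\frac{1-p_{n-1}}{k_{n-1}}},\qquad|\theta_c|=1.
\end{equation}
We can arrange that
\begin{equation}\label{others}
\sum_{|c|=n}\tau_c\sum_{|v|<n,\ v\ne c^-}|f_v(a_c)|^2<\epsilon_n.
\end{equation}
For $n=1$ the inner sum is empty. For $n\ge2$, since $\Gamma$ is perfect, we may let $a_c\to a_{c^-}$. Then $\tau_c\to0$, while $f_v(a_c)$ stays bounded for $v\ne c^-$.

Now fix the $a_c$. As $U$ is open and dense, there are arbitrarily small $\zeta_c\ne0$ with both $a_c\pm\zeta_c\in U$. Let $D_c^\pm\subset U$ be closed discs centred at $a_c\pm\zeta_c$, with a common radius at most $|\zeta_c|^2$. Let $\sigma_n$ be constant on $D_c^+\cup D_c^-$, with integral $\tau_c$ over this set, and put
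\[
f_c(z)=\sqrt{\frac{p_n}{\tau_c}}\,\frac{\zeta_c}{z-a_c}.
\]
Let all $\zeta_c$ tend to zero. Eventually the new discs are disjoint from each other and from the old ones, and lie within distance $1/n$ of $\Gamma$. The last condition ensures local finiteness in $U$. By \eqref{mass}, the left side of \eqref{old} tends to the left side of \eqref{others}. On $D_c^\pm$ we have $\zeta_c/(z-a_c)=\pm1+O(|\zeta_c|)$, while $f_c\to0$ uniformly outside any neighbourhood of $a_c$. The functions $\sigma_l,\nu_l$ with $l<n$ are compactly supported in $U$, so the left side of \eqref{new} tends to zero. Fix the $\zeta_c$ so that \eqref{old} and \eqref{new} hold.

To finish stage $n\ge0$, observe that
\[
V_n:=\operatorname{span}\{f_v\mid|v|\le n\}=q_n^{-1}\Pol_{\deg q_n},\qquad q_n=\prod_{1\le|v|\le n}(z-a_v).
\]
Let $Q_n$ be the union of $D_0,\dots,D_n$ and the $n$-th set of a fixed compact exhaustion of $U$. Take $\nu_n$ from Lemma \ref{lem-remove} for $V_n$ and $Q_n$. Each $|f_v|$ with $|v|\le n$ is bounded by a multiple of the function $h$ of that lemma, so \eqref{background} holds if $\epsilon$ is chosen small enough.

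Put $\sigma=\sum_n\sigma_n$, $\nu=\sum_n\nu_n$ and $\omega'=\sigma+\nu$. Since $0\le\sqrt{\omega'}-\sqrt\sigma\le\sqrt\nu$, summing \eqref{old}--\eqref{background} gives
\begin{equation}\label{close}
\sum_v\big\|\sqrt{\omega'}f_v-e_v\big\|^2\le2\sum_v\Big(\big\|\sqrt\sigma f_v-e_v\big\|^2+\|f_v\|_\nu^2\Big)\le6\sum_n\epsilon_n<\frac1{16}.
\end{equation}
The term $v=o$ shows that $\omega'$ is integrable. It is bounded below on each $Q_n$, so it is a weight up to a null set, and all $f_v$ belong to $A^2(U,\omega')$.

\smallskip
{\it Step 2: the $f_v$ span $A^2(U,\omega')$.} Let $f\in A^2(U,\omega')$. By the choice of $\nu_n$ there are $g_n=\sum_{|v|\le n}b_{n,v}f_v$ with
\[
\max_{Q_n}|f-g_n|\le\|f\|_{\nu_n}\longrightarrow0.
\]
As $\sigma$ is integrable, the norms $\|\sqrt{\sigma_{\le n}}\,g_n\|$ are bounded. Compare the vectors
\[
\sqrt{\sigma_{\le n}}f_v\quad(|v|<n),\qquad p_n^{-1/2}\sqrt{\sigma_{\le n}}f_v\quad(|v|=n)
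\]
with the orthonormal vectors $e_v$ $(|v|<n)$ and $\alpha_v$ $(|v|=n)$. By \eqref{old} and \eqref{new}, the sum of the squared distances is at most $2\sum_l\epsilon_l<1/4$. It follows that
\[
\sum_{|v|<n}|b_{n,v}|^2+p_n\sum_{|v|=n}|b_{n,v}|^2\le C
\]
with $C$ independent of $n$. By \eqref{close}, the functions $\tilde g_n=\sum_{|v|<n}b_{n,v}f_v$ are bounded in $A^2(U,\omega')$. For $|v|=n\ge1$ the function $\alpha_v$ vanishes on $B$, so \eqref{new} gives
\[
\|g_n-\tilde g_n\|_{\sigma_0}^2\le(C/p_n)\,p_n\epsilon_n\longrightarrow0.
\]
Thus $\tilde g_n\to f$ in $L^2(B)$. A weak limit point of $(\tilde g_n)$ lies in the closed span of the $f_v$ and agrees with $f$ on $B$. Being holomorphic, it equals $f$.

\smallskip
{\it Step 3: conclusion.} The process $\PP_{U,\omega'}$ is the determinantal process of the subspace $\sqrt{\omega'}A^2(U,\omega')$ of $L^2(U,dm)$. By Step 2, this is the closed span of the vectors $\sqrt{\omega'}f_v$. By \eqref{close} and Lemma \ref{lem-stable}, $d_{TV}(\PP_{U,\omega'},\PP_*)\le1/4$. By Lemma \ref{lem-tree}, $\PP_{U,\omega'}$ is not number rigid.
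\end{proof}

\section{Proof of Lemma \ref{lem-key}}\label{sec-key}
Put $\psi_0=(1+|z|^2)^{-1/2}$ and $\psi_1=z\psi_0$. Then $|\psi_0|^2+|\psi_1|^2=1$, and the identity $|1+z\bar w|^2+|z-w|^2=(1+|z|^2)(1+|w|^2)$ yields
\begin{gather}
\Big|\sum_j\psi_j(z)\overline{\psi_j(w)}\Big|^2=1-\kappa(z,w)^2,\label{overlap}\\
\sum_{i,j}\big|(\psi_i\bar\psi_j)(z)-(\psi_i\bar\psi_j)(w)\big|^2=2\kappa(z,w)^2.\label{embedding}
\end{gather}
We begin with the polynomial case, which shows the idea. The trace inequality used here is the one behind the Welch bound \cite{W}.

\begin{proof}[Proof of Proposition \ref{prop-sharp}]
The positive operator $A=\psi_0P\bar\psi_0+\psi_1P\bar\psi_1$ has trace $N$. Its range lies in $\psi_0\Pol_N$, so its rank is at most $N+1$. By \eqref{overlap},
\[
N-\iint\kappa^2|K|^2\,d\mu\,d\mu=\tr A^2\ge\frac{(\tr A)^2}{N+1}=\frac{N^2}{N+1},
\]
which is the stated inequality. For the spherical ensemble, $|K|^2d\mu\,d\mu$ has density $N^2(1-\kappa^2)^{N-1}$ with respect to the law of two independent uniform points of the sphere. Under that law $\kappa^2$ is uniform on $[0,1]$, and $N^2\int_0^1t(1-t)^{N-1}dt=N/(N+1)$.

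In finite rank, \eqref{commutator} equals $2\Var S_\phi$ for all bounded $\phi$, which gives the variance bound. The second derivative of $t\mapsto\log\E e^{tS_\phi}$ is the variance of $S_\phi$ for the ensemble with measure $e^{t\phi}\mu$. It is therefore at most $L^2/2$, and Taylor's formula gives the last claim.
\end{proof}

In infinite dimension the traces above are infinite. We exhaust $H$ by almost invariant finite dimensional subspaces, in the manner of Voiculescu's proof \cite{V} of the Berger--Shaw trace inequality \cite{BS}.

\begin{proof}[Proof of Lemma \ref{lem-key}]
After an affine change of variable we may assume that $a=0$ and $R=1$. We may also assume that $d=d_0(H)$ is finite. Consider the closed subspace
\[
G=\{u\in L^2(\mu)\mid\psi_0u\in H,\ \psi_1u\in H\},
\]
its projection $P_G$, and the operators $T_j:G\to H$ given by $T_ju=\psi_ju$. They satisfy $T_0^*T_0+T_1^*T_1=I_G$. The operator $D=I_H-T_0T_0^*-T_1T_1^*$ is positive, because $T_j^*f=P_G\bar\psi_jf$ and hence
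\begin{equation}\label{positive}
\langle Df,f\rangle=\sum_j\|(I-P_G)\bar\psi_jf\|^2,\qquad f\in H.
\end{equation}

\smallskip
{\it Step 1: the integral is at most $\tr D$.} The family of functions $\psi_i\bar\psi_j$ is closed under conjugation. So \eqref{commutator} and \eqref{embedding} give
\[
\iint\kappa^2|K|^2\,d\mu\,d\mu=\frac12\sum_{i,j}\|[\psi_i\bar\psi_j,P]\|_2^2=\sum_{i,j}\|(I-P)\psi_i\bar\psi_jP\|_2^2.
\]
By the definition of $G$ we have $(I-P)\psi_iP_G=0$. Hence the right side is at most
\[
\sum_{i,j}\|\psi_i(I-P_G)\bar\psi_jP\|_2^2=\sum_j\|(I-P_G)\bar\psi_jP\|_2^2=\tr D,
\]
where the last equality follows from \eqref{positive}.

\smallskip
{\it Step 2: a compact operator on $H$.} Let $B=\{|z|\le r\}$. Then $T_0=\chi_BPT_0+(1-\chi_B)T_0$. The first term is Hilbert--Schmidt, as $H$ is locally of trace class, and the second has norm at most $1/r$. So $T_0$ is compact. Since $T_1^*T_1=I_G-T_0^*T_0$, the range of $T_1$ is closed. This range is $\{zf\mid f\in H,\ zf\in H\}$, so its orthogonal complement $L$ in $H$ has dimension $d$. Let $S:H\to G$ be a bounded operator such that $S=0$ on $L$ and $T_1Sf=f$ for $f\in H\ominus L$. Then $C=T_0S$ is a compact operator on $H$.

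\smallskip
{\it Step 3: $\tr D\le d$.} Let $F_0$ be any finite dimensional subspace of $H$ containing $L$. Put $F_n=F_0+CF_0+\dots+C^nF_0$, and let $\Pi_n$ be the projection of $H$ onto $F_n$. The projections $\Pi_{n+1}-\Pi_n$ have rank at most $\dim F_0$ and tend to zero strongly. Since $CF_n\subset F_{n+1}$ and $C$ is compact,
\[
\eta_n:=\|(I-\Pi_n)C\Pi_n\|_2\le\sqrt{\dim F_0}\,\|(\Pi_{n+1}-\Pi_n)C\|\longrightarrow0.
\]
The space $G_n=S(F_n\ominus L)$ has dimension $\dim F_n-d$. For $u\in G_n$ we have $T_1u\in F_n$ and $T_0u=C\Pi_nT_1u$. If $(u_i)$ is an orthonormal basis of $G_n$, then
\begin{align*}
\|\Pi_nT_0\|_2^2+\|\Pi_nT_1\|_2^2&\ge\sum_i\big(\|\Pi_nT_0u_i\|^2+\|T_1u_i\|^2\big)\\
&=\dim G_n-\sum_i\|(I-\Pi_n)C\Pi_nT_1u_i\|^2\\
&\ge\dim F_n-d-\eta_n^2.
\end{align*}
Since $D$ is positive and $F_0\subset F_n$, we obtain
\[
\tr(\Pi_0D\Pi_0)\le\tr(\Pi_nD\Pi_n)=\dim F_n-\|\Pi_nT_0\|_2^2-\|\Pi_nT_1\|_2^2\le d+\eta_n^2.
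\]
Letting $n\to\infty$ and then taking the supremum over $F_0$ gives $\tr D\le d$. Together with Step 1, this proves the lemma.
\end{proof}

\end{document}
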